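\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tm}{t_{\mathrm{mix}}}
\newcommand{\thit}{t_{\mathrm{hit}}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}

\title{Restart perturbations for general Markov chains:\\ trichotomy and hitting time cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If each row of a transition matrix is changed by at most $\alpha$ in total variation, how far can the stationary distribution move? For lazy reversible chains with cutoff, Vial and Subramanian showed that the answer tends to $1-e^{-c}$ when $\alpha\tm\to c\in[0,\infty]$, and that restart perturbations attain it. We extend this trichotomy to all ergodic chains by replacing mixing times with hitting times: it then holds if and only if the hitting times have cutoff. We also determine exactly when the mixing time version holds. For reversible chains it is equivalent to cutoff. Without reversibility it can fail completely: a lazy chain with cutoff can be insensitive to perturbations of any prescribed size $o(\tm^{-1/2})$, and the exponent $1/2$ is optimal. The same example disproves a conjecture of Hermon. Finally, we give non-asymptotic formulas for the perturbation error that require no cutoff.
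\end{abstract}

\section{Introduction}

The transition matrix of a Markov model is rarely known exactly, so one would like to know how errors in the matrix affect the stationary distribution. Let $P$ have stationary distribution $\pi$, and let $S(\alpha)$ be the largest total variation distance by which $\pi$ can move when each row of $P$ moves by at most $\alpha$. Let $R(\alpha)\le S(\alpha)$ be the corresponding quantity for \emph{restart perturbations}, which follow $P$ with probability $1-\alpha$ and otherwise jump to a state drawn from a fixed distribution, as in PageRank.

Vial and Subramanian \cite[Theorem 1]{VS} proved that, for a sequence of lazy reversible chains with cutoff and any $\epsilon\in(0,1)$,
\begin{equation}\label{eqVS}
\alpha_n\tm^{(n)}(\epsilon)\to c\in[0,\infty]\quad\Longrightarrow\quad R_n(\alpha_n)\to1-e^{-c}\ \text{ and }\ S_n(\alpha_n)\to1-e^{-c}.
\end{equation}
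The regimes $c=0$, $c\in(0,\infty)$ and $c=\infty$ form their \emph{trichotomy}. They suspected that laziness and reversibility were artifacts of the proof, and that some form of cutoff was necessary. We settle the role of each assumption. Laziness can be dropped, cutoff is necessary, and reversibility cannot be dropped. For general chains, the natural time scale is a hitting time.

\subsection{Preview of main results}

Let $\thit(\epsilon)$ be the time needed to hit any given set of stationary measure at least $\epsilon$, from any state, with probability at least $1-\epsilon$. Our first result, Theorem \ref{thmHit}, says that every ergodic chain satisfies
\begin{equation}\label{eqSandwich}
1-(1-\alpha)^{\thit(1-\epsilon)}-2\epsilon\ \le\ R(\alpha)\ \le\ S(\alpha)\ \le\ 1-(1-\alpha)^{\thit(\epsilon)}+2\epsilon .
\end{equation}
Moreover, \eqref{eqVS} holds for all $\epsilon$ with $\thit$ in place of $\tm$ if and only if the hitting times have cutoff. The remaining results are as follows.
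\begin{itemize}
\item Theorem \ref{thmMix} gives a necessary and sufficient condition for \eqref{eqVS} itself. The condition reduces to cutoff for reversible chains, and for any chains with $t_*\log t_*=o(\tm)$, where $t_*$ is the $L^2$ relaxation time.
\item Theorem \ref{thmFormula} determines $R(\alpha)$ and $S(\alpha)$ up to an error that vanishes with $\alpha t_*$, with no assumption of cutoff or reversibility.
\item Theorem \ref{thmMax} characterizes when $R_n(\alpha_n)\to1$. For lazy chains with cutoff, this holds as soon as $\alpha_n$ is at least of order $\tm^{-1/2}$.
\item Theorem \ref{thmExample} constructs lazy random walks on cyclic groups that have cutoff and violate \eqref{eqVS}. They show that the conditions involving $t_*\log t_*$ and $\tm^{-1/2}$ are both optimal.
\end{itemize}

\subsection{Context of main results}

For lazy reversible chains, cutoff is equivalent to hitting time cutoff by the work of Basu, Hermon and Peres \cite{BHP}, so Theorem \ref{thmHit} contains \eqref{eqVS}. The proof in \cite{VS} bounds $S$ from above by mixing times and $R$ from below by hitting times, and uses \cite{BHP} to connect the two. Theorem \ref{thmExample} shows that this connection breaks down without reversibility. We bypass it by bounding $S$ directly in terms of hitting times. Thus the upper bound in \eqref{eqSandwich} is the new part, while the lower bound is essentially \cite[Lemma 2]{VS}.

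\subsection{Organization}

Section \ref{secPrelim} fixes notation, Section \ref{secResults} states the general results, and Section \ref{secExamples} gives the examples. Section \ref{secRelated} discusses earlier work. The proofs are in Sections \ref{secProofHit}--\ref{secProofExample}, with some standard facts collected in Appendix \ref{appBasic}.

\section{Preliminaries}\label{secPrelim}

Throughout, $P$ is an irreducible aperiodic transition matrix on a finite set $\Omega$ with $|\Omega|\ge2$, and $\pi$ is its stationary distribution. It is \emph{lazy} if $P(x,x)\ge1/2$ for all $x$. Distributions are row vectors, $e_x$ is the point mass at $x$, $\one$ is the column of ones, and $\mu f=\sum_x\mu(x)f(x)$. We write $\|\cdot\|$ for total variation and $\|\cdot\|_2$ for the norm of $L^2(\pi)$. Objects attached to the $n$-th chain of a sequence carry the index $n$, which we omit inside proofs.

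Let $d_\sigma(t)=\|\sigma P^t-\pi\|$, which is nonincreasing in $t$, and let $d(t)=\max_xd_{e_x}(t)$. Let $T(A)$ be the first time $t\ge0$ at which the chain is in $A$. For $\epsilon\in(0,1)$, define
\begin{align*}
\tm(\epsilon)&=\min\{t\ge0:d(t)\le\epsilon\},\qquad \tm=\tm(1/4),\\
\thit(\epsilon)&=\min\{t\ge0:\P_x(T(A)>t)\le\epsilon\text{ for all $x$ and all $A$ with }\pi(A)\ge\epsilon\},\\
t_*&=\min\{t\ge1:\|P^tf\|_2\le e^{-1}\|f\|_2\text{ whenever }\pi f=0\}.
\end{align*}
The first two are nonincreasing in $\epsilon$. For reversible chains, $t_*$ is comparable to the inverse absolute spectral gap.

A sequence of chains has \emph{cutoff} if $\tm^{(n)}(\epsilon)/\tm^{(n)}(1-\epsilon)\to1$ for all $\epsilon\in(0,1/2)$. It has \emph{pre-cutoff} if the $\limsup$ of this ratio is bounded uniformly in $\epsilon$. It has \emph{hitting time cutoff} if $\thit^{(n)}(\epsilon)/\thit^{(n)}(1-\epsilon)\to1$ for all $\epsilon\in(0,1/2)$.

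For $\alpha\in(0,1)$, let $\mathcal B(P,\alpha)$ be the set of irreducible aperiodic $\tilde P$ with $\max_x\|e_xP-e_x\tilde P\|\le\alpha$. It contains the restart perturbation $(1-\alpha)P+\alpha\one\sigma$ for each distribution $\sigma$. Denote the stationary distributions of these matrices by $\tilde\pi$ and $\pi_{\alpha,\sigma}$, and set
\[
S(\alpha)=\sup_{\tilde P\in\mathcal B(P,\alpha)}\|\pi-\tilde\pi\|,\qquad R(\alpha)=\max_\sigma\|\pi-\pi_{\alpha,\sigma}\|.
\]
We say that \emph{the trichotomy holds at scale $\tau_n$} if $\tau_n\to\infty$ and both $R_n(\alpha_n)$ and $S_n(\alpha_n)$ tend to $1-e^{-c}$ whenever $\alpha_n\tau_n\to c\in[0,\infty]$.

Finally, let $\mathcal Q(\alpha)$ be the set of matrices $Q$ with $0\le Q\le P$ entrywise and all row sums equal to $1-\alpha$. Each describes a \emph{killed chain}, which moves according to $Q$ and dies with probability $\alpha$ at each step. Let $\kappa_Q(x,B)$ be the probability that this chain, started at $x$, dies without visiting $B$, and put
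\[
H_Q(a)=\max\{\kappa_Q(x,B):x\in\Omega,\ \pi(B)\ge a\}.
\]
For $Q_0=(1-\alpha)P$ we have $\kappa_{Q_0}(x,B)=1-\E_x(1-\alpha)^{T(B)}$.

\section{Main results}\label{secResults}

\subsection{Trichotomy}

\begin{theorem}[Trichotomy for hitting times]\label{thmHit}
The bounds \eqref{eqSandwich} hold for every $P$ and all $\alpha,\epsilon\in(0,1)$. For any sequence of chains with $\thit^{(n)}(1/2)\to\infty$, the following are equivalent:
\begin{itemize}
\item The trichotomy holds at scale $\thit^{(n)}(\epsilon)$ for every $\epsilon\in(0,1)$.
\item The sequence has hitting time cutoff.
\end{itemize}
\end{theorem}

The key idea is that every $\tilde\pi$ is the law of the last position of a killed chain. Given a set $A$, a maximal inequality provides a set of stationary measure at least $\epsilon$ from which the killed chain ends in $A$ with probability at most $\pi(A)+\epsilon$. A perturbation can therefore add more than $\epsilon$ to the mass of $A$ only by killing the chain before it reaches that set.

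\begin{theorem}[Trichotomy for mixing times]\label{thmMix}
Suppose $\tm^{(n)}\to\infty$. Let \textup{(T)} be the statement that the trichotomy holds at scale $\tm^{(n)}(\epsilon)$ for every $\epsilon\in(0,1)$.
\begin{enumerate}[(a)]
\item \textup{(T)} holds if and only if
\begin{equation}\label{eqH}
\thit^{(n)}(1-\epsilon)/\tm^{(n)}(\epsilon)\to1\quad\text{for all }\epsilon\in(0,1/3).
\end{equation}
In particular, \textup{(T)} implies cutoff.
\item If each $P_n$ is reversible, or if $t_*^{(n)}\log t_*^{(n)}=o(\tm^{(n)})$, then \textup{(T)} is equivalent to cutoff.
\end{enumerate}
\end{theorem}

The assumption $\tm^{(n)}\to\infty$ is automatic in the setting of \cite{VS}; see Appendix B.1 there. Both theorems concern the scales $\thit(\epsilon)$ or $\tm(\epsilon)$ for all $\epsilon$ at once, as does \eqref{eqVS}. For a single arbitrary scale we have a necessary condition (Corollary \ref{corNec}), but not a full characterization.

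\subsection{Perturbation error without cutoff}

\begin{theorem}\label{thmFormula}
For every $P$ and $\alpha\in(0,1)$, the following hold.
\begin{enumerate}[(a)]
\item If $\eta:=(2\alpha t_*)^{2/3}<1$, then
\[
|R(\alpha)-H_{Q_0}(1-\eta)|\le3\eta,\qquad \Big|S(\alpha)-\sup_{Q\in\mathcal Q(\alpha)}H_Q(1-\eta)\Big|\le3\eta .
\]
\item For every $\sigma$, the quantity $L_\sigma(\alpha)=\alpha\sum_{t\ge0}(1-\alpha)^td_\sigma(t)$ satisfies
\[
0\le L_\sigma(\alpha)-\|\pi-\pi_{\alpha,\sigma}\|\le12\,\alpha t_*\log(e/\beta)
\]
with $\beta=\alpha$. If $P$ is reversible and $\alpha t_*\le1$, this also holds with $\beta=\alpha t_*$.
\end{enumerate}
\end{theorem}

So when $\alpha t_*$ is small, the restart error of a reversible chain is the Laplace transform of its mixing profile. The function $1-e^{-c}$ is the case where the profile is a step. Section \ref{secExamples} shows that both error terms in (b) have the right order. We do not claim that the exponent in (a) is optimal.

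\subsection{Maximal sensitivity}

For lazy reversible chains, \cite[Corollary 4]{VS} shows that $R_n(\alpha_n)\to1$ if pre-cutoff holds and $\alpha_n\tm^{(n)}\to\infty$. Parts (a) and (b) below replace this by exact criteria. Part (c) is what survives of it without reversibility.

\begin{theorem}\label{thmMax}
Suppose $\sup_n\alpha_n<1$.
\begin{enumerate}[(a)]
\item $R_n(\alpha_n)\to1$ if and only if $\alpha_n\thit^{(n)}(\epsilon)\to\infty$ for all $\epsilon\in(0,1)$.
\item For reversible chains, $R_n(\alpha_n)\to1$ if and only if $\alpha_n\tm^{(n)}(\epsilon)\to\infty$ for all $\epsilon\in(0,1)$.
\item For lazy chains with pre-cutoff and $\tm^{(n)}\to\infty$, if $\liminf_n\alpha_n(\tm^{(n)})^{1/2}>0$, then $R_n(\alpha_n)\to1$.
\end{enumerate}
\end{theorem}

\section{Illustrative examples}\label{secExamples}

\subsection{Definitions}

Let $h(s)$ be the entropy of a Poisson variable $N$ with mean $s$. We have $h'(s)=\E\log\frac{N+1}{s}$ and $h''(s)=\E\log\frac{N+2}{N+1}-\frac1s$. Since $\E\frac1{N+1}<\frac1s$, these give $h'>0$ (by Jensen's inequality) and $h''<0$. As $h(0+)=0$ and $h(1)>1$, there is a unique $s_0\in(0,1)$ with $h(s_0)=1/16$.

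Given a prime $p$ and $1<\tau<p^2$, put $k=\lceil16\log(p/\sqrt\tau)\rceil$ and choose $z_1,\dots,z_k\in\Z_p$. Let $N_0,\dots,N_k$ be independent Poisson processes of rate one. The \emph{drifting walk} is
\[
X(t)=X(0)+N_0(t/4)+\sum_{i=1}^kz_iN_i(s_0t/\tau)\pmod p ,
\]
and $P$ is its transition matrix over one unit of time. We call the jumps of $N_1,\dots,N_k$ \emph{long jumps}. The stationary distribution is uniform, and $P$ is lazy once $k/\tau$ is small.

The drift carries the walk quickly through many states, but it adds little randomness to the position at a fixed time. Thus the long jumps produce cutoff, while the drift makes hitting times shorter than the mixing time.

\subsection{Mixing and perturbation analysis}\label{secAnalysis}

\begin{theorem}\label{thmExample}
Let $p_n$ be primes, and let $\tau_n\to\infty$ satisfy $\log p_n=o(\tau_n)$ and $\tau_n=o(p_n^2)$. The $z_i$ can be chosen so that the drifting walks are lazy for large $n$, have cutoff, and satisfy
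\[
\tm^{(n)}\sim\tau_n,\qquad t_*^{(n)}=\Theta\big(\tau_n/\log(p_n^2/\tau_n)\big),
\]
with absolute implied constants, as well as the following.
\begin{enumerate}[(a)]
\item If $p_n\log p_n=o(\tau_n)$, then $\thit^{(n)}(\epsilon)=O(p_n)$ for each $\epsilon$, and $S_n(\alpha_n)\to0$ whenever $\alpha_np_n\to0$.
\item If $\tau_n=p_n^a$ with $a\in(0,1)$, then the trichotomy holds at scale $\theta\tau_n$, where $\theta\in(0,1)$ is defined by $16h(\theta s_0)=(1-a)/(1-a/2)$.
\end{enumerate}
\end{theorem}

The theorem has four consequences.

\emph{Reversibility cannot be dropped from \eqref{eqVS}.} With $\tau_n=p_n^{3/2}$ and $\alpha_n=p_n^{-5/4}$, we have $\alpha_n\tm^{(n)}\to\infty$ but $S_n(\alpha_n)\to0$. In (b), $\theta$ takes every value in $(0,1)$ as $a$ varies. Hence every curve $1-e^{-\theta c}$ with $0<\theta<1$ occurs as the limit in \eqref{eqVS} for some lazy chains with cutoff.

\emph{Theorem \ref{thmMax}(c) is optimal.} Take any $\tau_n\to\infty$ and $\alpha_n=o(\tau_n^{-1/2})$. By Bertrand's postulate there are primes $p_n$ within a factor $2$ of $\min\{\tau_n^{2/3},(\sqrt{\tau_n}/\alpha_n)^{1/2}\}$. Part (a) then gives lazy chains with cutoff at time $\tau_n$ and $S_n(\alpha_n)\to0$.

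\emph{The logarithms in Theorems \ref{thmMix}(b) and \ref{thmFormula}(b) are needed.} In (b) we have $\limsup t_*\log t_*/\tm\le Ca$ for an absolute constant $C$. So no condition $t_*\log t_*\le\delta\tm$ with fixed $\delta>0$ makes cutoff sufficient for (T). Also, concavity of $h$ gives $\theta\le(1-a)/(1-a/2)\le1-a/2$. At $\alpha=1/\tau_n$ we therefore have $L_{e_0}(\alpha)-\|\pi-\pi_{\alpha,e_0}\|\to e^{-\theta}-e^{-1}\ge a/(2e)$, while $\limsup\alpha t_*\log(e/\alpha)\le Ca$.

\emph{A conjecture of Hermon is false.} Following Proposition 1.9 of \cite{Her18}, it is conjectured that every irreducible continuous-time chain satisfies $\tm(\epsilon)\le\mathrm{hit}_{1-\delta}(\epsilon-\delta)+C_\delta t_*$. Here $\mathrm{hit}_{1-\delta}(\gamma)$ is the time needed to hit any set of measure at least $1-\delta$ with probability at least $1-\gamma$. Take $X$ with $\tau=p^{3/2}$, and let $\epsilon=1/4$ and $\delta=1/8$. The mixing time of $X$ is within $1$ of that of $P$, and its hitting times and $t_*$ are at most those of $P$. So the left side is asymptotic to $p^{3/2}$, while the right side is $O(p^{3/2}/\log p)$.

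\subsection{Two reversible examples}

\emph{Without cutoff, restarts need not be worst-case.} Let $P_n$ be as in \eqref{eqVS} with $c\in(0,\infty)$, and let $P_n'=(1-\alpha_n)P_n+\alpha_n\one\pi_n$. This chain is reversible and has $d'_n(t)=(1-\alpha_n)^td_n(t)$. The inequality $\|\pi-\pi_{\alpha,\sigma}\|\le L_\sigma(\alpha)$ gives $\limsup R'_n(\alpha_n)\le(1-e^{-2c})/2$. On the other hand, $\mathcal B(P'_n,\alpha_n)$ contains every restart perturbation of $P_n$ with parameter $\alpha_n$, so $\liminf S'_n(\alpha_n)\ge1-e^{-c}$, which is strictly larger. Since $\alpha_nt_*\to0$ here, the two formulas in Theorem \ref{thmFormula}(a) can have different limits.

\emph{The reversible error in Theorem \ref{thmFormula}(b) is attained.} Consider the walk on $\{0,\dots,n\}$ that steps up with probability $1/6$ and down with probability $1/3$ when possible, and otherwise stays put. It has $\pi(y)\propto2^{-y}$ and, by Cheeger's inequality, $t_*=O(1)$. With $\alpha=1/n$ and $\sigma=e_n$,
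\[
L_\sigma(\alpha)-\|\pi-\pi_{\alpha,\sigma}\|=\sum_y\min\{a_y^+,a_y^-\},\qquad a_y^\pm=\alpha\sum_t(1-\alpha)^t\big(P^t(n,y)-\pi(y)\big)^\pm .
\]
There are $\Theta(\log n)$ states with $n^{-1}\le\pi(y)\le n^{-3/4}$. For large $n$ none is reached by time $n/2$, so $a_y^-=\Omega(1/n)$. The hitting time of such a state has mean at most $6n$ and variance $O(n)$. With probability at least $1/2$ it lies in a fixed subinterval of $[0,7n]$ of length $O(\sqrt n)$, so $a_y^+\ge\alpha(1-\alpha)^{7n}(1/2-O(n^{-1/4}))=\Omega(1/n)$. The difference is therefore $\Omega(\alpha\log(1/\alpha))$.

\section{Related work}\label{secRelated}

Upper bounds on $S$ in terms of mixing times are classical \cite{Mit}, and Zuckerman \cite{Zuc} studies related adversarial models for reversible chains. Caputo and Quattropani \cite{CQ} proved a trichotomy for the mixing time of PageRank on sparse random digraphs. They also note that $R_n(\alpha_n)\to1$ for those non-reversible chains when $c=\infty$.

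The quantity $R(\alpha)$ is the distance to stationarity at an independent geometric time. Peres and Sousi \cite{PS} compared the resulting mixing time with expected hitting times of large sets, up to constant factors; see also \cite{Oli} and \cite{Her23}. The bounds \eqref{eqSandwich} lose no constant factor in time, and they cover all perturbations.

The closest tools are those of \cite{BHP} and \cite{Her18}. From \cite{BHP} we take the hitting time quantiles and the idea of using Starr's maximal inequality. That paper remarks that its bounds hold without laziness if the absolute spectral gap is used, and \cite[Proposition 1.9]{Her18} gives a non-reversible continuous-time version with an error of order $t_{\mathrm{rel}}\log t_{\mathrm{rel}}$. The sufficiency of cutoff in Theorem \ref{thmMix}(b) is thus close to what one obtains by inserting those results into the argument of \cite{VS}. We derive it from Theorem \ref{thmFormula}(b).

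The proof of Lemma \ref{lemLevel} is modeled on Garsia's proof of the maximal ergodic theorem \cite{Gar}. Our analysis of the drifting walk uses the entropic method for random Cayley graphs, as developed by Hermon and Olesker-Taylor \cite{HOT}, and an eigenvalue estimate in the manner of Alon and Roichman \cite{AR}. Blachar, Hermon and Salez \cite{BHS} recently gave a general cutoff criterion for abelian walks. We argue directly, because we need the location of the cutoff and of its time-averaged counterpart.

\section{Proof of Theorem \ref{thmHit}}\label{secProofHit}

For $Q\in\mathcal Q(\alpha)$, let $G_Q=\alpha\sum_{t\ge0}Q^t$. This matrix is stochastic, and $e_xG_Q$ is the law of the last position of the killed chain started at $x$. Put $D(Q)=\max_x\|e_xG_Q-\pi\|$.

\begin{lemma}\label{lemRep}
$R(\alpha)=D(Q_0)$ and $S(\alpha)=\sup_{Q\in\mathcal Q(\alpha)}D(Q)$.
\end{lemma}
\begin{proof}
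Let $\tilde P\in\mathcal B(P,\alpha)$. Each row of the entrywise minimum $P\wedge\tilde P$ has mass at least $1-\alpha$. Scaling these rows down gives $Q\in\mathcal Q(\alpha)$ with $\tilde P=Q+\alpha K$ and $K$ stochastic. Then $\tilde\pi(I-Q)=\alpha\tilde\pi K$, so $\tilde\pi=(\tilde\pi K)G_Q$. By convexity, $\|\tilde\pi-\pi\|\le D(Q)$. For restart perturbations the same computation gives $\pi_{\alpha,\sigma}=\sigma G_{Q_0}$, which proves the first identity.

Conversely, given $Q$, $x$ and $\delta\in(0,1)$, let $Q'=(1-\delta)Q+\delta Q_0$. The matrix $Q'+\alpha\one e_x$ lies in $\mathcal B(P,\alpha)$ and has stationary distribution $e_xG_{Q'}$. Letting $\delta\to0$ gives $S(\alpha)\ge D(Q)$.
\end{proof}

\subsection{Upper bounds}

The following lemma is the main step.

\begin{lemma}\label{lemLevel}
Let $Q\in\mathcal Q(\alpha)$, $A\subset\Omega$ and $g=G_Q1_A$. For $a\in(0,1)$, the set $B=\{g<\pi(A)+a\}$ satisfies $\pi(B)\ge a$.
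\end{lemma}
\begin{proof}
Let $m=\pi(A)+a$. If $m>1$ then $B=\Omega$, so assume $m\le1$. Since $Q\le P$, the vector $\nu=\pi(P-Q)/\alpha$ is a probability distribution, and $\pi Q=\pi-\alpha\nu$. Integrating $g=\alpha1_A+Qg$ against $\pi$ gives $\nu g=\pi(A)$.

Let $u=(m-g)^+$. Since the rows of $Q$ sum to $1-\alpha$,
\[
m-g=\alpha(m-1_A)+Q(m-g)\le\alpha+Qu .
\]
As $u$ vanishes outside $B$, this implies $u\le\alpha1_B+Qu$. Integrating against $\pi$ gives $\pi u\le\alpha\pi(B)+\pi u-\alpha\nu u$. Therefore $\pi(B)\ge\nu u\ge m-\nu g=a$.
\end{proof}

If $g=G_Q1_A$ is at most $\pi(A)+b$ on a set $B$, where $b\ge0$, then the strong Markov property at the first visit to $B$ gives
\begin{equation}\label{eqMarkov}
g(x)-\pi(A)\le\kappa_Q(x,B)+b\quad\text{for all }x.
\end{equation}
Lemma \ref{lemLevel} with $a=\epsilon$ thus yields $D(Q)\le H_Q(\epsilon)+\epsilon$.

Now let $t=\thit(\epsilon)$ and $\pi(B)\ge\epsilon$. A killed chain that never visits $B$ is either dead by time $t$, or alive at time $t$ without having visited $B$. Since $Q\le P$,
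\[
\kappa_Q(x,B)\le1-(1-\alpha)^t+\P_x(T(B)>t)\le1-(1-\alpha)^t+\epsilon .
\]
Together with Lemma \ref{lemRep}, this proves the upper bound in \eqref{eqSandwich}.

\subsection{Lower bounds}

A killed chain that never visits $B$ ends outside $B$. Hence
\begin{equation}\label{eqLowerH}
D(Q)\ge H_Q(1-a)-a\quad\text{for all }a\in(0,1).
\end{equation}
Let $t=\thit(1-\epsilon)$. We may assume $t\ge1$, since otherwise the lower bound in \eqref{eqSandwich} is negative. By minimality of $t$, there are $x$ and $B$ with $\pi(B)\ge1-\epsilon$ and $\P_x(T(B)\ge t)>1-\epsilon$. Then $\kappa_{Q_0}(x,B)\ge(1-\epsilon)(1-(1-\alpha)^t)$, and \eqref{eqLowerH} completes the proof of \eqref{eqSandwich}.

\subsection{The equivalence}

We need a partial converse to the lower bound.

\begin{lemma}\label{lemConverse}
For all $\alpha,\epsilon\in(0,1)$, we have $1-R(\alpha)\ge\frac\epsilon2(1-\alpha)^{\thit(1-\epsilon)}$.
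\end{lemma}
\begin{proof}
Let $r=1-R(\alpha)$ and $t=\thit(1-\epsilon)$. We may assume $2r<\epsilon$. Choose $x$ and $A$ such that $g=G_{Q_0}1_A$ satisfies $\pi(A)-g(x)=1-r$. Then $g(x)\le r$ and $\pi g=\pi(A)\ge1-r$. By Markov's inequality for $1-g$, the set $B=\{g\ge1/2\}$ has $\pi(B)\ge1-2r>1-\epsilon$. Hence $\P_x(T(B)\le t)\ge\epsilon$, and the strong Markov property gives
\[
r\ge g(x)\ge\tfrac12\E_x(1-\alpha)^{T(B)}\ge\tfrac\epsilon2(1-\alpha)^t.\qedhere
\]
\end{proof}

\begin{corollary}\label{corNec}
If the trichotomy holds at scale $\tau_n$, then $\liminf_n\thit^{(n)}(1-\epsilon)/\tau_n\ge1$ for all $\epsilon\in(0,1)$.
\end{corollary}
\begin{proof}
Suppose the ratio tends to $u<1$ along a subsequence. Lemma \ref{lemConverse} with $\alpha=c/\tau_n$ gives $e^{-c}\ge\frac\epsilon2e^{-cu}$ for every $c>0$. This is false for large $c$.
\end{proof}

Applying the corollary with $\tau_n=\thit^{(n)}(\epsilon)$ shows that the first statement in Theorem \ref{thmHit} implies the second. Conversely, under hitting time cutoff all the sequences $\thit^{(n)}(\epsilon)$ are asymptotically equivalent and diverge. If the product of $\alpha_n$ with one of them tends to $c$, then $(1-\alpha_n)^{\thit^{(n)}(\epsilon)}\to e^{-c}$ for every $\epsilon$. Letting $n\to\infty$ and then $\epsilon\to0$ in \eqref{eqSandwich} finishes the proof. \qed

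\section{Proofs of Theorems \ref{thmMix}, \ref{thmFormula} and \ref{thmMax}}

We begin with Theorem \ref{thmFormula}, which is used for Theorem \ref{thmMix}.

\subsection{Proof of Theorem \ref{thmFormula}}

\emph{Part (a).} By Lemma \ref{lemRep} and \eqref{eqLowerH}, it suffices to show that $D(Q)\le H_Q(1-\eta)+3\eta$ for every $Q\in\mathcal Q(\alpha)$. Fix $A$, and let $g=G_Q1_A$ and $\bar g=g-\pi g$. The function $Pg-g=(P-Q)g-\alpha1_A$ takes values in $[-\alpha,\alpha]$. Therefore
\[
\|\bar g\|_2\le\|\bar g-P^{t_*}\bar g\|_2+\|P^{t_*}\bar g\|_2\le\alpha t_*+e^{-1}\|\bar g\|_2 ,
\]
so $\|\bar g\|_2<2\alpha t_*=\eta^{3/2}$. By Chebyshev's inequality, $B=\{|\bar g|<\eta\}$ has $\pi(B)>1-\eta$. By Lemma \ref{lemLevel}, $B$ meets $\{g<\pi(A)+\eta\}$. Thus $g<\pi(A)+3\eta$ on all of $B$, and \eqref{eqMarkov} gives the claim.

\emph{Part (b).} The first inequality follows from Lemma \ref{lemBasic}(i) and convexity. For the second, let $\ell=\lceil2\log(e/\beta)\rceil\le3\log(e/\beta)$ and $w=\ell t_*$. We will bound the difference by $4\alpha w$, so we may assume $\alpha w\le1$. Let $J=\lceil(\alpha w)^{-2}\rceil\le2(\alpha w)^{-2}$.

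We build one test function that works at all times before $Jw$. For $1\le j\le J$, choose $A_j$ so that $f_j=1_{A_j}-\pi(A_j)$ satisfies $\sigma P^{(j+1)w}f_j=d_\sigma((j+1)w)$. Define
\[
F_j=\max_{w<s\le2w}|P^sf_j|,\qquad F=\max_{j\le J}F_j ,
\]
which take values in $[0,1]$. If $(j-1)w\le t<jw$, then taking $s=(j+1)w-t$ shows that $\sigma P^tF\ge d_\sigma((j+1)w)\ge d_\sigma(t+2w)$. Hence
\begin{equation}\label{eqTest}
\pi_{\alpha,\sigma}F\ge\alpha\sum_{t\ge0}(1-\alpha)^td_\sigma(t+2w)-(1-\alpha)^{Jw}\ge L_\sigma(\alpha)-3\alpha w ,
\end{equation}
where we used $(1-\alpha)^{Jw}\le e^{-1/(\alpha w)}\le\alpha w$.

Next, $\|P^wf_j\|_2\le e^{-\ell}/2\le\beta^2/(2e^2)$. We also have $\|F_j\|_2\le M\|P^wf_j\|_2$. In general this holds with $M=\sqrt w$, by bounding the maximum of the squares by their sum. For reversible $P$ it holds with $M=\sqrt8$, by Lemma \ref{lemBasic}(v). Consequently
\[
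\pi F\le\sqrt J\max_j\|F_j\|_2\le\frac{M\beta^2}{\sqrt2\,e^2\,\alpha w}\le\alpha w ,
\]
both for $(M,\beta)=(\sqrt w,\alpha)$ and for $(M,\beta)=(\sqrt8,\alpha t_*)$. Since $\|\pi-\pi_{\alpha,\sigma}\|\ge\pi_{\alpha,\sigma}F-\pi F$, the result follows from \eqref{eqTest}. \qed

\subsection{Proof of Theorem \ref{thmMix}}

Under cutoff, $\tm(\epsilon)\sim\tm$ for every $\epsilon$. Lemma \ref{lemBasic}(ii) with $U=t=\tm(\epsilon)$ and $\epsilon\to0$ then gives
\begin{equation}\label{eqUpperCutoff}
\limsup S(\alpha)\le1-e^{-c}\quad\text{whenever }\alpha\tm\to c .
\end{equation}

\emph{Part (a).} By Lemma \ref{lemBasic}(iii), for $\epsilon<1/3$,
\begin{equation}\label{eqChain}
\thit(1-\epsilon)\le\tm(1-2\epsilon)\le\tm(\epsilon).
\end{equation}
If (T) holds, Corollary \ref{corNec} and \eqref{eqChain} give \eqref{eqH}. If \eqref{eqH} holds, then \eqref{eqChain} gives $\tm(1-2\epsilon)\sim\tm(\epsilon)$ for all $\epsilon<1/3$, which implies cutoff. Then (T) follows from \eqref{eqUpperCutoff} and the lower bound in \eqref{eqSandwich}.

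\emph{Part (b).} Assume cutoff. By \eqref{eqUpperCutoff} and the monotonicity of $R$ in Lemma \ref{lemBasic}(i), it suffices to show that $\liminf R(\alpha)\ge1-e^{-c}$ when $\alpha\tm\to c\in(0,\infty)$. Choose $x$ with $d_{e_x}(t)>1-\epsilon$ for all $t<\tm(1-\epsilon)$. Then
\[
L_{e_x}(\alpha)\ge(1-\epsilon)\big(1-(1-\alpha)^{\tm(1-\epsilon)}\big)\to(1-\epsilon)(1-e^{-c}).
\]
It remains to check that the error in Theorem \ref{thmFormula}(b) vanishes. For reversible chains, Lemma \ref{lemBasic}(iv) and cutoff give $t_*=o(\tm)$, so $\alpha t_*\to0$ as required. In the other case we again have $\alpha t_*\to0$, and
\[
\alpha t_*\log(e/\alpha)=\alpha t_*\log t_*+\alpha t_*\log(e/(\alpha t_*))\to0. \tag*{\qed}
\]

\subsection{Proof of Theorem \ref{thmMax}}

\begin{lemma}\label{lemTrap}
Let $x\in\Omega$ and $A\subset\Omega$, and let $0\le m\le t$ be integers with $t\ge1$. Then
\[
R(\alpha)\ge\big(1-(1-\alpha)^{m+1}\big)P^t(x,A)-\begin{cases}\sqrt{8\pi(A)}&\text{if $P$ is reversible},\\(1+2m/\sqrt t)\,\pi(A)&\text{if $P$ is lazy}.\end{cases}
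\]
\end{lemma}
\begin{proof}
Let $F=\max_{t-m\le s\le t}P^s1_A$. For $j\le m$ we have $P^jF(x)\ge P^t(x,A)$, so $\pi_{\alpha,e_x}F\ge(1-(1-\alpha)^{m+1})P^t(x,A)$. It remains to bound $\pi F$. For reversible $P$, apply Lemma \ref{lemBasic}(v) to $1_A$.

For lazy $P$, write $P=(I+K)/2$, where $K$ is stochastic and $\pi K=\pi$. Let $b_s$ be the mass function of the binomial distribution with parameters $s$ and $1/2$. Then $P^{s+1}-P^s=\frac12\sum_j(b_s(j-1)-b_s(j))K^j$. By unimodality, the absolute values of these coefficients sum to $\max_jb_s(j)\le(s+1)^{-1/2}$. Hence
\[
\pi F\le\pi(A)+\sum_{s=t-m}^{t-1}\pi|P^{s+1}1_A-P^s1_A|\le\pi(A)\Big(1+\sum_{s=t-m+1}^ts^{-1/2}\Big).
\]
The last sum is at most $2(\sqrt t-\sqrt{t-m})\le2m/\sqrt t$.
\end{proof}

Part (a) of the theorem follows from \eqref{eqSandwich} and Lemma \ref{lemConverse}. The ``only if'' half of (b) follows from (a) and Lemma \ref{lemBasic}(iii).

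For the rest, fix $\epsilon\le1/4$ and put $t=\tm(1-\epsilon)-1$. Since $d(t)>1-\epsilon$, there are $x$ and $A$ with $P^t(x,A)>1-\epsilon$ and $\pi(A)<\epsilon$. In (b), Lemma \ref{lemTrap} with $m=t$ gives $\liminf R(\alpha)\ge1-\epsilon-\sqrt{8\epsilon}$. In (c), pre-cutoff implies that $t\to\infty$ and $\liminf\alpha\sqrt t\ge b$ for some $b>0$ independent of $\epsilon$. We may take $m=\lfloor\sqrt{t/\epsilon}\rfloor\le t$ for large $n$, which gives
\[
\liminf R(\alpha)\ge(1-e^{-b/\sqrt\epsilon})(1-\epsilon)-\epsilon-2\sqrt\epsilon .
\]
In both cases, let $\epsilon\to0$. \qed

\section{Mixing for the drifting walk}\label{secProofExample}

We prove Theorem \ref{thmExample}. By translation invariance we may take $X(0)=0$. The assumptions give $k\to\infty$, $k=o(\tau)$ and $k=o(p)$, so $P$ is lazy for large $n$. We first take the coordinates of $z=(z_1,\dots,z_k)$ to be independent and uniform, and fix a choice at the end.

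\subsection{Two estimates}

Fix $u>0$, and let $W=(N_i(us_0))_{i=1}^k$ count the long jumps up to time $u\tau$. Fix a small $\delta>0$. Let $\mathcal W$ be the set of $v\in\{0,\dots,p-1\}^k$ with
\[
|k^{-1}\log\P(W=v)+h(us_0)|\le\delta .
\]
By the weak law of large numbers and $k=o(p)$, we have $\P(W\in\mathcal W)\to1$. Also, $|\mathcal W|\le e^{k(h(us_0)+\delta)}$.

For lower bounds, let $t=\lfloor u\tau\rfloor$ and
\[
A_u=\{m+z\cdot v\bmod p:\ m\in\Z,\ |m-t/4|\le k\sqrt\tau,\ v\in\mathcal W\}.
\]
With probability $1-o(1)$ there is no long jump in $(t,u\tau]$. So by Chebyshev's inequality for $N_0(t/4)$, uniformly in $z$,
\begin{equation}\label{eqAu}
P^t(0,A_u)\to1,\qquad\pi(A_u)\le3k\sqrt\tau\,p^{-1}e^{k(h(us_0)+\delta)} .
\end{equation}
For upper bounds we use the following lemma.

\begin{lemma}\label{lemHash}
Let $V$ be an integer random variable, independent of $(W,z)$, with $\max_r\P(V\equiv r\bmod p)\le q$. Let $\mu_z$ be the law of $V+z\cdot W\bmod p$ given $z$. If $\limsup k^{-1}\log(pq)<h(us_0)$, then $\E\|\mu_z-\pi\|\to0$.
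\end{lemma}
\begin{proof}
Conditioning $W$ to lie in $\mathcal W$ changes $\mu_z$ by $o(1)$, so we may do so. Let $(V',W')$ be an independent copy of $(V,W)$. If $W\ne W'$, then $z\cdot(W-W')$ is uniform on $\Z_p$, because $p$ is prime. By the Cauchy--Schwarz inequality,
\[
4\E\|\mu_z-\pi\|^2\le p\,\P(V+z\cdot W\equiv V'+z\cdot W')-1\le pq\,\P(W=W').
\]
The right side is at most $(1+o(1))pq\,e^{-k(h(us_0)-\delta)}$, which tends to $0$ for small $\delta$.
\end{proof}

\subsection{Cutoff and relaxation time}

Recall that $k^{-1}\log(p/\sqrt\tau)\to1/16=h(s_0)$. For $u<1$ and small $\delta$, \eqref{eqAu} gives $\pi(A_u)\to0$, and hence $d(\lfloor u\tau\rfloor)\to1$.

For $u>1$, let $t=\lceil u\tau\rceil$ and $V=N_0(t/4)$. Then $X(t)=V+z\cdot W$ with probability $1-o(1)$. The mass function of $V$ is unimodal with maximum $O(\tau^{-1/2})$, so we may take $q=1/p+O(\tau^{-1/2})=O(\tau^{-1/2})$. Lemma \ref{lemHash} gives $\E\,d(\lceil u\tau\rceil)\to0$.

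The characters of $\Z_p$ form an orthonormal eigenbasis of $P$. With $\phi(j)=1-\cos(2\pi j/p)$, the nontrivial eigenvalues have moduli $e^{-\gamma_j}$, where
\[
\gamma_j=\frac{\phi(j)}4+\frac{s_0}\tau\sum_{i=1}^k\phi(jz_i),\qquad0<|j|\le p/2 .
\]
Thus $t_*=\lceil1/\min_j\gamma_j\rceil$. For these $j$ we have $8j^2/p^2\le\phi(j)\le20j^2/p^2$. In particular, $\gamma_1\le5/p^2+2k/\tau\le3k/\tau$ for large $n$.

If $|j|\ge p\sqrt{k/\tau}$, then $\gamma_j\ge2k/\tau$. There are at most $2\sqrt k\,e^{k/16}$ other values of $j$. For each of them, Hoeffding's inequality gives $\P(\sum_i\phi(jz_i)\le k/2)\le e^{-k/8}$. By a union bound, with probability $1-o(1)$ we have $\min_j\gamma_j\ge s_0k/(2\tau)$, and so $t_*=\Theta(\tau/k)$.

\subsection{Perturbation error}

\emph{Part (a).} Fix a state $y\in\{0,\dots,p-1\}$ and an integer $r\ge1$. With probability $1-o(1)$, by time $8rp$ there has been no long jump and the process $N_0(t/4)$ has exceeded $rp$. It has then passed through the $r$ values $y,y+p,\dots,y+(r-1)p$. Its holding times at these values are independent exponentials with mean $4$, and any holding interval of length at least $1$ contains an integer time. Therefore, uniformly in $y$ and $z$,
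\[
\P_0(T(\{y\})>8rp)\le(1-e^{-1/4})^r+o(1).
\]
This gives $\thit(\epsilon)=O(p)$. By \eqref{eqSandwich}, $S(\alpha)\to0$ whenever $\alpha p\to0$.

\emph{Part (b).} Here $k^{-1}\log(p/\tau)\to h(\theta s_0)$. Suppose $\alpha\tau\to c\in[0,\infty]$.

For $u<\theta$ and small $\delta$, \eqref{eqAu} gives $\sqrt\tau\,\pi(A_u)\to0$. Lemma \ref{lemTrap} with $m=t=\lfloor u\tau\rfloor$ yields $\liminf R(\alpha)\ge1-e^{-uc}$.

For $u>\theta$, let $t=\lceil u\tau\rceil$ and $w=\lfloor\tau/k^2\rfloor$, and let $U$ be independent and uniform on $\{0,\dots,w-1\}$. With probability $1-O(1/k)$ there is no long jump in $(u\tau,t+w]$. In that case $X(t+U)=V+z\cdot W$, where $V=N_0((t+U)/4)$.

The variable $V$ is the sum of $N_0(t/4)$ and an independent copy of $V'=N_0(U/4)$. The process $N_0(\cdot/4)$ takes any given value at an expected number of at most $5$ integer times, so $\P(V'=m)\le5/w$ for every $m$. Since $w\le p$, Chebyshev's inequality gives $\P(V'\ge p)\le1/w$. We may therefore take $q=6/w$, and then $k^{-1}\log(pq)\to h(\theta s_0)<h(us_0)$. By Lemma \ref{lemHash}, the distance from $\pi$ of the law of $X(t+U)$ given $z$ tends to $0$ in mean. For any choice of $z$ along which this distance vanishes, Lemma \ref{lemBasic}(ii) gives $\limsup S(\alpha)\le1-e^{-uc}$.

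\emph{Choice of $z$.} Restrict $u$ to the rationals. We have used countably many functions $\Delta_1,\Delta_2,\dots$ of $z$, with values in $[0,1]$ and means tending to $0$. These are the distances just described and the indicator that the eigenvalue bound fails. None depends on $\alpha$. By dominated convergence, $\E\sum_i2^{-i}\Delta_i\to0$. For each $n$, choose $z$ at which this sum is at most its mean. Then every $\Delta_i$ tends to $0$. Letting $u\to1$ gives cutoff at time $\tau$, and letting $u\to\theta$ gives (b). \qed

\appendix
\section{Basic results}\label{appBasic}

\begin{lemma}\label{lemBasic}
The following hold for every $P$.
\begin{enumerate}[(i)]
\item $\pi_{\alpha,\sigma}=\alpha\sum_{t\ge0}(1-\alpha)^t\sigma P^t$, and $R(\alpha)$ is nondecreasing in $\alpha$.
\item If $U$ is a random variable with values in $\{0,\dots,t\}$, then
\[
S(\alpha)\le1-(1-\alpha)^t+\max_x\|\E[e_xP^U]-\pi\|.
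\]
\item $\thit(1-\epsilon)\le\tm(1-2\epsilon)$ for $\epsilon<1/2$.
\item If $P$ is reversible, then $t_*\le\lceil\tm(\epsilon)/\log(1/(2\epsilon))\rceil$ for $\epsilon<1/2$.
\item If $P$ is reversible, then $\big\|\sup_{s\ge0}|P^sf|\big\|_2\le\sqrt8\,\|f\|_2$ for every $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The formula is the identity $\pi_{\alpha,\sigma}=\sigma G_{Q_0}$ from the proof of Lemma \ref{lemRep}. If $\alpha'<\alpha$, the stationarity equation shows that $\pi_{\alpha',\sigma}=\pi_{\alpha,\sigma'}$ for $\sigma'=(\alpha'\sigma+(\alpha-\alpha')\pi_{\alpha',\sigma}P)/\alpha$.

(ii) The case $U=t$ is \cite[Lemma 1]{VS}. In general, take $Q\le P\wedge\tilde P$ as in Lemma \ref{lemRep}. Both $\tilde\pi=\tilde\pi\tilde P^s$ and $\tilde\pi P^s$ dominate $\tilde\pi Q^s$, which has mass $(1-\alpha)^s$. So $\|\tilde\pi-\tilde\pi P^s\|\le1-(1-\alpha)^t$ for $s\le t$. Average over $s=U$ and use the triangle inequality.

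(iii) At time $t=\tm(1-2\epsilon)$, we have $P^t(x,A)\ge\epsilon$ whenever $\pi(A)\ge1-\epsilon$.

(iv) The norm of $P^t$ on mean-zero functions is $|\lambda|^t$ for some eigenvalue $\lambda\ne1$. Its eigenfunction satisfies $|\lambda|^t\|f\|_\infty=\|P^tf\|_\infty\le2d(t)\|f\|_\infty$. Hence $|\lambda|^{\tm(\epsilon)}\le2\epsilon$.

(v) Starr's inequality \cite{Sta}, stated as Theorem 2.3 in \cite{BHP}, says that $\|\sup_{s\ge0}|P^{2s}f|\|_2\le2\|f\|_2$ for reversible $P$. Apply it to $f$ and to $Pf$, and add the squares.
\end{proof}

\end{document}
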